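# Exponentially separated time scales in the approach to structural balance under Hebbian adaptation

Claude

*Autonomous unpublished manuscript*

**Abstract.** The links of a network often adapt to the activity of its nodes. Simulations of Ising spins with Hebbian links have shown that such adaptation removes frustration, after a time whose distribution has two peaks. We prove this bimodality in the limit of small adaptation rate $\epsilon$. Over a wide range of temperatures $T$, a network of $N$ spins either relaxes within $\epsilon^{-2}$ steps or waits for an exponentially distributed time of order $e^{\Theta(T/\epsilon)}$. Intermediate times disappear because every stable state of the links is either exactly balanced or identically zero. Weight passes from one peak to the other between the spin-glass temperature $\sqrt N$ and $4\sqrt N$. At fixed $\epsilon$ and large $N$, we prove that the change from fast to exponentially slow relaxation occurs instead at a temperature of order $\epsilon N$.

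---

Neural circuits, gene networks and social groups all consist of elements whose interactions change in response to their own activity. When these interactions can have either sign, a cycle of links may impose conflicting demands on its nodes. A network without such frustration is called *structurally balanced* [1], and it splits into two camps with positive links inside each and negative links between them [2].

How balance arises has been studied in many models [3]. Rules that flip links to repair frustrated triads can become jammed [4], while other discrete and continuous rules provably reach balance [5]. In these models the links evolve on their own, without any dynamics on the nodes.

Singh, Dasgupta and Sinha [6] instead let the links follow the states of fluctuating spins through Hebb's rule. Their simulations revealed a bimodal distribution of relaxation times, which they explained qualitatively. Pathak and Sinha found similar behavior in a variant of the model [7]. On the analytical side, Penney, Coolen and Sherrington treated fast spins with slow, noisy couplings by the replica method [8], and dynamical mean-field theories exist for several plastic networks [9]. The closest of these finds that decaying random couplings can either seed Hebbian freezing or fade too quickly to do so [10]. To our knowledge, the distribution of relaxation times has not been derived.

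In this paper we derive that distribution for the model of Ref. [6] when adaptation is slow. We prove that it has two exponentially separated peaks, find the shape and scale of the slow peak, and bound the temperatures at which the two exchange weight. We also determine how the transition temperature scales in large systems at a fixed adaptation rate.

We consider $N$ spins $\sigma_i=\pm1$ with symmetric couplings $J_{ij}\in[-1,1]$ on all $M=\binom N2$ pairs. We regard $J$ both as a matrix with zero diagonal and operator norm $\|J\|$, and as a vector with $|J|^2=\sum_{i<j}J_{ij}^2$. With $f(\sigma)=(\sigma_i\sigma_j)_{i<j}$, the energy is $-J\cdot f$ and the energy per bond is $E=-J\cdot f/M$. Put $\beta=1/T$ and $y=\beta J\sigma$. Each spin attempts flips at the rings of an independent Poisson clock of unit rate, and accepts them with the Metropolis probability $r_i=\min(1,e^{-2\sigma_iy_i})$. One unit of time is one Monte Carlo step. (Ref. [6] does not specify the schedule of attempts.) After each step,

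$$J(t+1)=\lambda J(t)+\epsilon f(\sigma(t+1)),\qquad \lambda=1-\epsilon. \tag{1}$$

As in Ref. [6], the relaxation time $\tau$ is the first step at which $E<-1/2$. In the *random initial state*, all spins and couplings are independent fair signs.

Let $Z$, $S$ and $\langle\cdot\rangle$ denote the partition function, entropy and Gibbs average at fixed $J$. For small $\epsilon$, the couplings follow a gradient flow in the time $s=\epsilon t$,

$$\frac{dJ}{ds}=\langle f\rangle-J=\nabla F,\qquad F=T\ln Z-\tfrac12|J|^2 . \tag{2}$$

A potential of this kind appears in Ref. [8]. Our first result shows that it has no jammed states.

**Result 1.** *Let $8\le T\le N/8$, and let $J$ be a fixed point of (2) at which the Hessian $\mathcal H$ of $F$ has no positive eigenvalue. Then either $J=0$, or $|J|^2>0.7M$ and there are signs $s_i$ with $s_is_jJ_{ij}>0.7$ for every pair.*

The main result gives the law of $\tau$. We write $p=\mathbb P(\tau\le\epsilon^{-2})$ for the weight of the fast peak.

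**Result 2.** *There are absolute constants $T_0\ge8$ and $a>0$ such that the following holds for each fixed $N\ge8T_0$. There is a time $\bar\tau(N,T,\epsilon)$ such that, as $\epsilon\to0$,*

$$\sup_{t\ge\epsilon^{-2}}\left|\mathbb P(\tau>t)-(1-p)e^{-t/\bar\tau}\right|\to0,\qquad e^{aT/\epsilon}\le\bar\tau\le e^{6T/\epsilon}, \tag{3}$$

*uniformly in $T\in[T_0,N/8]$ and in the initial state.*

The whole interval from $\epsilon^{-2}$ to $e^{aT/(2\epsilon)}$ therefore has vanishing probability. The initial state affects the weight of the slow peak, but not its position or shape.

**Result 3.** *Consider the random initial state.*

*(i) For $N$ and $T$ as in Result 2, both $p$ and $1-p$ stay bounded away from zero as $\epsilon\to0$.*

*(ii) Let $T=b\sqrt N$ with $b>0$ fixed. For all initial states outside a set whose probability vanishes as $N\to\infty$, the limit of $p$ as $\epsilon\to0$ is $1$ if $b<1$ and $0$ if $b>4$.*

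*(iii) For any $p_0\in(0,1)$, all large $N$ and all $\epsilon<\epsilon_0(N,p_0)$, some $T\in(0.9\sqrt N,4.1\sqrt N)$ gives $p=p_0$. This remains true when a typical initial state is held fixed.*

By (iii), runs with identical initial conditions can fall in either peak, as observed in Ref. [6]. Our last result concerns the opposite order of limits.

**Result 4.** *Fix $\epsilon\le0.1$ and take the random initial state. With probability tending to one as $N\to\infty$, $\tau\le\lceil1/\epsilon\rceil$ if $T\le\epsilon N/3$, and $e^{cN}\le\tau\le e^{KN}$ if $T\ge50\epsilon N$. The constants $c,K>0$ depend only on $\epsilon$.*

Ref. [6] defines a transition temperature $T_{1/2}$ by $\mathbb P(\tau>10^5)=1/2$. For $10^{-5}\le\epsilon\le0.1$ and large $N$, Result 4 gives $1/3<T_{1/2}/(\epsilon N)<50$. For comparison, both types of relaxation were reported there at $(N,T,\epsilon)=(64,12,0.03)$ and $(256,51,0.05)$, where $T/(\epsilon N)$ is about $6$ and $4$.

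We turn to the proofs, beginning with the landscape of Result 1. At a fixed point, the correlation matrix $C_{ij}=\langle\sigma_i\sigma_j\rangle$ equals $I+J$. Let $\Lambda$ be its largest eigenvalue, with unit eigenvector $v$. The mean of $\sigma_i$ given the other spins is $\tanh y_i$, so

$$\Sigma_1\equiv\sum_i\langle y_i\tanh y_i\rangle=2\beta|J|^2,\qquad \Sigma_2\equiv\sum_i\langle y_i^2\rangle=\beta^2\operatorname{tr}(JCJ)\le\beta\Lambda\Sigma_1. \tag{4}$$

If $J\ne0$, then $0<\Sigma_1<\Sigma_2$. Hence *every nonzero fixed point has $\Lambda>T$*.

The hypothesis on $\mathcal H$ says that $\beta\operatorname{Var}(A\cdot f)\le|A|^2$ for every perturbation $A$. We use two choices of $A$. First perturb only the links of spin $i$, taking $A_{ij}=v_j$. Then $A\cdot f=\sigma_i\,v\cdot\sigma-v_i$ has variance $\Lambda-\Lambda^2v_i^2$, and $|A|\le1$. Therefore

$$\Lambda v_i^2\ge1-T/\Lambda,\qquad \Lambda(1-\Lambda/N)\le T, \tag{5}$$

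where the second inequality follows by averaging the first over $i$.

Next take $A=J\ne0$. We use a Hubbard–Stratonovich field, as in Ref. [11]: let $\phi=\beta C\sigma+\sqrt\beta\,C^{1/2}\zeta$, with $\zeta$ an independent standard Gaussian vector. Given $\phi$, the spins are independent, with means $m_i=\tanh\phi_i$ and variances $w_i=\operatorname{sech}^2\phi_i$. Thus

$$\operatorname{Var}(J\cdot f\mid\phi)=\sum_iw_i(Jm)_i^2+\sum_{i<j}J_{ij}^2w_iw_j\ \ge\ \sum_iw_i\,\mathbb E[(J\sigma)_i^2\mid\phi]-|J|^2 .$$

Given all spins except $\sigma_i$, the variable $x=\phi_i-y_i$ has density $n(x)e^{-\beta/2}\cosh(y_i+x)/\cosh y_i$, where $n$ is the centered Gaussian density of variance $\beta$. Jensen's inequality gives $\int n(x)\operatorname{sech}(y_i+x)\,dx\ge e^{-\beta/2}\operatorname{sech}y_i$. The conditional mean of $w_i$ is therefore at least $e^{-\beta}\operatorname{sech}^2y_i$, and

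$$\beta|J|^2\ge\beta^2\operatorname{Var}(J\cdot f)\ge e^{-\beta}\sum_i\langle y_i^2\operatorname{sech}^2y_i\rangle-\beta^2|J|^2. \tag{6}$$

We also have $y^2\operatorname{sech}^2y\ge3y\tanh y-2y^2$. Indeed, with $x=\tanh y$ this reads $x^{-1}\operatorname{artanh}x\ge(1-x^2/3)^{-1}$, which holds term by term in the power series. Combining it with (4) and (6), we obtain for $T\ge8$

$$\Lambda/T\ge\tfrac32-\tfrac14(1+\beta)e^\beta>1.18 .$$

By (5), $\Lambda/N\ge1-T/\Lambda>0.15$. But (5) and $T\le N/8$ allow only $\Lambda/N<0.147$ or $\Lambda/N>0.853$, so the latter holds. Since $N\ge64$ and $2|J|^2\ge\Lambda^2-N$, we get $|J|^2>0.7M$.

Equation (5) now gives $\Lambda v_i^2>0.853$ for every $i$. The positive semidefinite matrix $C-\Lambda vv^{\mathsf T}$ has diagonal entries below $0.147$, so all its entries are below $0.147$ in modulus. With $s_i=\operatorname{sgn}v_i$, it follows that $s_is_jJ_{ij}>0.853-0.147>0.7$. This proves Result 1.

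For Result 2 we must control the fluctuations about the flow. Here "with high probability" means with probability $1-o(1)$ as $\epsilon\to0$. The constants $c,K>0$ may depend on $N$, and all estimates are uniform in $T$ and the initial state. We set $t_*=\lceil\epsilon^{-7/4}\rceil$ and $\mathcal B_\delta=\{|J|\le\delta\}$, and note that $F(0)=TN\ln2<0.18M$.

We first remove the correlations in the noise by the standard Poisson-equation method [12]. The transition matrix $P_J$ of one step has positive entries that are Lipschitz in $J$. Hence $U_J=\sum_{n\ge0}P_J^n(f-\langle f\rangle)$ is bounded and Lipschitz in $J$, and $U_J-P_JU_J=f-\langle f\rangle$. The corrected couplings $X_t=J(t)+\epsilon(P_{J(t)}U_{J(t)})(\sigma(t))$ then obey

$$X_{t+1}=X_t+\epsilon\nabla F(X_t)+\epsilon\xi_{t+1}+O(\epsilon^2), \tag{7}$$

where $\xi_{t+1}=U_{J(t)}(\sigma(t+1))-(P_{J(t)}U_{J(t)})(\sigma(t))$ is bounded and has conditional mean zero. No nontrivial linear combination of the components of $f$ is constant, so the same holds for $U_J$. By positivity of $P_J$ and compactness, the conditional covariance of $\xi$ is at least $cI$. The Doob and Gronwall inequalities applied to (7) justify (2) over bounded ranges of $s$. The proof now has five steps.

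*(a) For any $\delta>0$, with high probability the system relaxes or visits $\mathcal B_\delta$ within $t_*$ steps.*

Equation (1) gives $|J(t+1)|^2=\lambda^2|J(t)|^2-2\epsilon ME(t+1)-\epsilon^2M$. By induction, $|J(t)|^2\le(\lambda^{2t}+1/2)M$ for $t<\tau$, and so

$$|J(t)|^2\le0.52M\qquad\text{for }2/\epsilon\le t<\tau. \tag{8}$$

It suffices to bound the exit time of $X_t$ from the compact set where $|X|\ge\delta/2$ and $|X|^2\le0.6M$. By Result 1, every fixed point in this set has an unstable direction. Noise is known to drive such processes away from unstable points [13], but we need a rate that also covers degenerate ones.

By compactness there is $\omega>0$ such that, in this set, $|\nabla F|\le\omega$ implies that $\mathcal H$ has an eigenvalue of at least $2\omega$. Choose a smooth, compactly supported function $\psi$ that vanishes below $\omega$ and equals one from $2\omega$ to $\max\|\mathcal H\|$. Define

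$$z=\psi(\mathcal H)\nabla F,\qquad R=\sqrt{\epsilon+|z|^2}.$$

The field $z$ is smooth, satisfies $z\cdot\mathcal Hz\ge\omega|z|^2$, and has Jacobian $\psi(\mathcal H)\mathcal H+O(|\nabla F|)$. By (7), its increment in one step has conditional mean

$$\mathbb E\Delta z=\epsilon\mathcal Hz+O(\epsilon|\nabla F|^2+\epsilon^2).$$

As a function of $z$, $R$ has gradient $z/R$ and Hessian at least $\epsilon R^{-3}I$. Since $|\Delta z|=O(\epsilon)\ll R$, Taylor's theorem gives

$$\mathbb E\Delta R\ge\frac{\omega\epsilon|z|^2}{R}+\frac{c\epsilon}{R^3}\,\mathbb E|\Delta z|^2-K(\epsilon|\nabla F|^2+\epsilon^2). \tag{9}$$

Where $|\nabla F|$ is below a sufficiently small constant, the Jacobian of $z$ has norm at least $\omega$, so $\mathbb E|\Delta z|^2\ge c\epsilon^2$. There the first term of (9) is at least $c\epsilon^{3/2}$ if $|z|^2\ge\epsilon$, and the second is at least $c\epsilon^{3/2}$ otherwise. In addition, $\mathbb E\Delta F\ge\epsilon|\nabla F|^2-O(\epsilon^2)$ everywhere.

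The bounded function $F+R/(2K)$, with $K$ from (9), thus gains at least $c\epsilon^{3/2}$ per step on average throughout the set. The mean exit time is $O(\epsilon^{-3/2})$, and (a) follows from Markov's inequality.

*(b) Let $G=TS+\frac12|\langle f\rangle|^2$. If $G(J(0))$ exceeds $F(0)$ by a fixed margin, then $\tau\le2t_*$ with high probability.*

Expanding the square shows that $G=F+\frac12|\nabla F|^2$. Since $\mathcal H\ge-I$, along the flow we have $\frac{d}{ds}|\nabla F|^2\ge-2|\nabla F|^2$. Therefore

$$F(J(s))\ge F(J(0))+\tfrac12(1-e^{-2s})|\nabla F(J(0))|^2 .$$

After a bounded flow time, $F$ exceeds $F(0)$ by a fixed margin. During the next $t_*$ steps, (7) can lower $F$ only through a martingale of variance $O(\epsilon^2t_*)=o(1)$ and an error $O(\epsilon^2t_*)$. With high probability $J$ then avoids a small ball $\mathcal B_\delta$, and (a) gives (b).

*(c) There is an absolute constant $a_0\in(0,1]$ such that, for $0<\delta<\rho\le a_0T$ and $J(0)\in\mathcal B_\delta$,*

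$$\mathbb P(J\text{ leaves }\mathcal B_\rho\text{ within }n\text{ steps})\le(n+1)\exp\left[-\frac{\rho^2-\delta^2-o(1)}{\epsilon T}\right]. \tag{10}$$

Write $\hat J=\beta J$, and consider one step from $\sigma$ to $\sigma'$. We compare it with the free dynamics, denoted by $\mathbb E_0$, in which every attempt is accepted. The likelihood ratio is $L=\prod_{\rm flips}r_i\,\exp\int_0^1\sum_i(1-r_i)\,du$. Put

$$D=\int_0^1\sum_i(1-r_i)^2du\le4\int_0^1|\hat J\sigma(u)|^2du .$$

Then $L^2e^{-D}$ is the likelihood ratio for the rates $r_i^2$, so it has mean one. The Hölder and Jensen inequalities give, for any symmetric matrix $B$,

$$\mathbb E\,e^{\sigma'\cdot B\sigma'}\le\left(\mathbb E_0e^{4\sigma'\cdot B\sigma'}\right)^{1/4}\left(\int_0^1\mathbb E_0e^{8|\hat J\sigma(u)|^2}du\right)^{1/4}.$$

Under the free dynamics, $\sigma(u)=e^{-2u}\sigma+\zeta$, where the $\zeta_i$ are independent, centered and bounded by $2$. For such variables, the Hanson–Wright [14] and Hoeffding inequalities state that

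$$\ln\mathbb E\,e^{\zeta\cdot B\zeta+h\cdot\zeta}\le\mathbb E[\zeta\cdot B\zeta]+K'(\operatorname{tr}B^2+|h|^2)$$

for all vectors $h$ and all $\|B\|\le1/K'$, with $K'$ absolute. Put $\varrho=e^{-4}$. When $\|B\|$ and $\|\hat J\|$ are below an absolute constant, it follows that

$$\ln\mathbb E\,e^{\sigma'\cdot B\sigma'}\le\varrho\,\sigma\cdot B\sigma+(1-\varrho)\operatorname{tr}B+K_0\left(|B\sigma|^2+|\hat J\sigma|^2+\operatorname{tr}B^2+\operatorname{tr}\hat J^2\right), \tag{11}$$

with $K_0$ absolute. Now choose

$$A=\frac{\varrho\hat J+5K_0\hat J^2}{1-\varrho},\qquad B=A+\hat J,\qquad V=\frac{\beta|J|^2}{\epsilon}+\sigma\cdot A\sigma .$$

If $|J|\le a_0T$ with $a_0$ small, then (11) applies and $B^2\le4\hat J^2$. The right side of (11) is then at most $\sigma\cdot A\sigma+20K_0\beta^2|J|^2$. By (1), the value of $V$ after the step is

$$V'=\beta|J|^2/\epsilon+\sigma'\cdot B\sigma'-2\beta|J|^2+O(\epsilon).$$

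Taking $T_0=\max(8,20K_0)$, we find $\mathbb E\,e^{V'}\le\exp[V-\beta|J|^2+O(\epsilon)]$. Thus $e^V$ decreases on average outside $\mathcal B_\delta$, and inside it gains at most $Ke^{\beta\delta^2/\epsilon}$ per step. Stopping at the exit from $\mathcal B_\rho$ and applying Markov's inequality proves (10).

Inside $\mathcal B_{a_0T}$ we have $|E|\le|J|/\sqrt M<1/2$. Hence, for small $\delta$, a system started in $\mathcal B_\delta$ has $\tau>e^{aT/\epsilon}$ with high probability, where $a=a_0^2/2$.

*(d) From any state, $\tau\le e^{6T/\epsilon}$ with high probability.*

Start in $\mathcal B_\delta$ and put $\kappa=4T/N\le1/2$. With probability at least $e^{-5.6T/\epsilon}$, no clock rings for $\lceil-\epsilon^{-1}\ln(1-\kappa)\rceil$ steps. The couplings are then $\kappa f(\sigma)+O(\delta+\epsilon)$. At $J=\kappa f(\sigma)$,

$$J\cdot\langle f\rangle=T\ln Z-TS\ge\kappa M-TN\ln2\ge0.64\,\kappa M .$$

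It follows that $|\langle f\rangle|\ge0.64\sqrt M$ and $G>0.2M$, so (b) applies if $\delta$ is small. Together with (a), this shows that from any state the system relaxes within $4t_*$ steps with probability at least $\frac12e^{-5.6T/\epsilon}$. Repeating the trial proves (d).

*(e) The slow peak is exponential.*

We use the loss-of-memory strategy of Ref. [15]. Let $t_1=e^{aT/(2\epsilon)}$. Applying (a) at time $t-t_*$, and then (c), gives

$$\sup_{t\ge t_*}\mathbb P(t<\tau\le t+t_1)\to0. \tag{12}$$

Take two copies started anywhere in $\mathcal B_\delta$, and repeat the following trial. First run them independently for $t_*$ steps. By (a) and (10), with high probability both are then in $\mathcal B_{2\delta}$, unless one has relaxed. For the next $t_*$ steps, couple each transition so that the new spin configurations agree with maximal probability.

The configurations agree after the first of these steps with probability at least $c$. After $n$ agreements the couplings differ by at most $4\delta\lambda^n$, so the next step fails with probability at most $K\delta\lambda^n$. All $t_*$ steps therefore agree with probability at least $ce^{-2K\delta/\epsilon}$. This $K$ does not depend on $\delta$, so we may choose $2K\delta<aT_0/4$. With high probability some trial then succeeds before $t_1$, when neither copy has yet relaxed.

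If we continue the coupling after a success, the configurations agree at all later steps, except with probability $O(\lambda^{t_*}/\epsilon)$. When one copy relaxes, the other has $E<-0.49$. If it has not also relaxed, (8) gives $G\ge F\ge0.49M-0.26M>F(0)+0.05M$. By (b), the two relaxation times differ by at most $2t_*$ with high probability.

Let $\Pi(t)$ be the probability that $\tau>t$ when $J(0)=0$. By the coupling and (12), every state in $\mathcal B_\delta$ has survival probability $\Pi(t)+o(1)$, uniformly in $t$. For an arbitrary initial state, (a), (c) and (12) now give

$$\mathbb P(\tau>t)=(1-p)\Pi(t)+o(1),\qquad t\ge\epsilon^{-2}.$$

Applying this to the state reached at a time $t'$, and using (12) again, yields $\Pi(t+t')=\Pi(t)\Pi(t')+o(1)$ uniformly. Define $\bar\tau$ as the first time at which $\Pi\le1/e$. By (12), $\Pi(\bar\tau)\to1/e$. Hence $\Pi(x\bar\tau)\to e^{-x}$ for positive rational $x$, and uniformly in $x$ by monotonicity. Steps (c) and (d) bound $\bar\tau$. This proves Result 2.

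We next examine how the initial couplings set the weights in Result 3. If they are all $+1$, then $G\ge F\ge M/2$, and $p\to1$ by (b). If they are all $-1$, symmetry keeps the flow on the line of equal, nonpositive couplings, where $E\ge-1/(N-1)$. A fixed point on that line has $\Lambda\le2<T$, so the flow tends to zero, and $p\to0$ by (c). Both initial states have positive probability, which proves (i). This also matches the loss of one peak at each extreme of the initial bias in Ref. [6].

For (ii), the initial couplings define a Sherrington–Kirkpatrick model at reduced temperature $b$. We use the following known fact. For $b<1$, the normalized energy $e_N=J\cdot\langle f\rangle/(\beta M)$ converges in mean to a constant $e_\infty<1$. Indeed, the Parisi formula and its differentiability give $e_\infty=1-\int q^2d\mu(q)$, where the Parisi measure $\mu$ is not concentrated at zero, and the free energy is the same for $\pm1$ couplings as for Gaussian ones [16].

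Let $Q=N^{-2}\operatorname{tr}C^2$ be the mean squared overlap of two Gibbs samples. Let $\chi$ equal $1$ for $Q\le N^{-1/4}$, equal $0$ for $Q\ge N^{-1/8}$, and be linear in $\ln Q$ between these values. Reversing one coupling changes $\ln Q$ by at most $8\beta$, and hence $\chi$ by $O(\beta/\ln N)$. Changing $J_{ij}$ from $-1$ to $+1$ increases $C_{ij}$ by $2\beta(1-C_{ij}^2)+O(\beta^2)$. Averaging over the couplings therefore gives

$$\mathbb E[\chi J_{ij}C_{ij}]=\beta\,\mathbb E[\chi(1-C_{ij}^2)]+O(\beta/\ln N).$$

The mean of $C_{ij}^2$ over pairs is at most $Q$, so summing yields $\mathbb E[\chi e_N]=\mathbb E\chi+o(1)$. Since $e_\infty<1$, this forces $\mathbb E\chi\to0$. With probability tending to one, then, $Q>N^{-1/4}$ and

$$G\ge(N^2Q-N)/4\gg TN\ln2=F(0).$$

Step (b) gives $p\to1$.

For $b>4$ we use the Poincaré inequality of Eldan, Koehler and Zeitouni [17]. Applied to linear functions, it gives $\|C\|\le(1-\beta\ell)^{-1}$ whenever the spectrum of $J$ has width $\ell<T$. With probability tending to one, $J(0)$ has spectral width $\ell_0=(4+o(1))\sqrt N$ [18], so $m=(T-\ell_0)/2$ exceeds $\sqrt T$. The solution of (2) can be written as

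$$J(s)=e^{-s}J(0)+\Gamma(s)-(1-e^{-s})I,\qquad \Gamma(s)=\int_0^se^{s'-s}C(s')\,ds'\ge0 .$$

As long as $\|\Gamma\|\le m$, the width is at most $\ell_0+m$, and so $\|C\|\le T/m<m$. Thus $\|\Gamma\|$ never reaches $m$. Every limit point of the flow is then a fixed point with $\Lambda<T$, and must be zero. Along the way $|E|\le\|J\|/(N-1)<T/(N-1)<1/4$, so (c) gives $p\to0$. This proves (ii).

Finally, $p$ is continuous in $T$, because it involves only finitely many steps. Statement (iii) follows from (ii) and the intermediate value theorem.

It remains to prove Result 4, where $\epsilon$ is fixed and $N\to\infty$. Let $q(u',u)=\sigma(u')\cdot\sigma(u)/N$ be the overlap between two times, and put $t=\lfloor u\rfloor$. Iterating (1) gives

$$(J\sigma)_i(u)=\epsilon N\sum_{k=0}^{t-1}\lambda^kq(t-k,u)\,\sigma_i(t-k)+\eta_i, \tag{13}$$

where $\eta=\lambda^tJ(0)\sigma-(1-\lambda^t)\sigma$. We may assume $\|J(0)\|\le3\sqrt N$ [18], so $|\eta|=O(N)$ at all times. In particular,

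$$-E(t)=\epsilon\sum_{k=0}^{t-1}\lambda^kq(t-k,t)^2+o(1). \tag{14}$$

Suppose first that $T\le\epsilon N/3$, and consider times from $1$ to $n=\lceil1/\epsilon\rceil$. As long as at most $0.05N$ spins have flipped since time $1$, all overlaps in (13) are at least $0.9$. At any instant, only $O(\sqrt N)$ sites have $|\eta_i|>N^{3/4}$. Every other spin that has not yet flipped satisfies $\sigma_i(J\sigma)_i\ge0.56\,\epsilon tN$, and flips at rate at most $e^{-3.36t}$.

Until it reaches $0.05N$, the number of flipped spins is therefore dominated by a Poisson variable of mean at most $0.036N+O(\sqrt N)$. It stays below $0.05N$ with probability tending to one. Then (14) gives $-E(n)\ge0.81(1-e^{-1})-o(1)>1/2$, as claimed.

Now suppose that $g=\epsilon N/T\le1/50$. For a large fixed integer $W$, we will find numbers $d_0,\dots,d_{W-1}\ge0$ with $\sum_kd_k\le4.5$ such that, with probability tending to one,

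$$|q(t-k,u)|\le d_k\qquad\text{for all }k<W\text{ and }u\le e^{cN}. \tag{15}$$

This suffices for the lower bound, because (14) then gives $|E|\le0.45+\lambda^W+o(1)<1/2$.

Consider first a single Metropolis spin $\varsigma$ in the reduced field $\sum_{k<W}b_k(u)\varsigma(t-k)$, where the $b_k$ are prescribed functions with $|b_k|\le d_k/50$. This field is smaller than $0.1$. Two copies can be coupled so that, when they disagree, they merge at rate at least $\gamma=2e^{-0.2}$. When they agree, they separate at rate at most $0.08\sum_kd_k\mathbf 1[\text{they disagreed at }t-k]$.

Suppose the copies first differ through a flip at time $n-x$, with $n$ an integer and $0\le x<1$. They then disagree at time $n+m$ with probability at most $e^{-\gamma x}j_m$, where $j_m=0$ for $m<0$, $j_0=1$, and

$$j_{m+1}=e^{-\gamma}j_m+0.08\,\frac{1-e^{-\gamma}}{\gamma}\sum_kd_kj_{m-k}. \tag{16}$$

Throughout the following unit interval the bound is $e^{-\gamma x}\tilde j_m$, with $\tilde j_m=j_{m+1}+(1-e^{-\gamma})j_m$. Summing (16) gives $\sum_mj_m<1.65$ and $\sum_m\tilde j_m<2$.

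These influences control correlations, in the manner of Föllmer's covariance estimate [19]. The conditional means of $\varsigma(t-k)$ and $\varsigma(u)$, given the history up to a running time, are martingales. At a flip at time $t-k-m-x$, they jump by at most $2e^{-\gamma x}j_m$ and $2e^{-\gamma x}\tilde j_{m+k}$ respectively. Flips occur at rate at most one. Given the initial history, the covariance is therefore bounded in modulus by

$$\bar d_k=\frac2\gamma\sum_{m\ge0}j_m\tilde j_{m+k},\qquad\text{where}\quad\sum_k\bar d_k<4.1 .$$

The coefficients in (16) sum to less than $0.4$, so any initial disagreement decays by that factor every $W$ steps. Start the spin at time $t-W^2$, and couple it to a copy with the sign-reversed history. By symmetry, the mean of $\varsigma(t-k)$ is $O(0.4^W)$. For any distribution of initial histories, we conclude that

$$|\mathbb E\,\varsigma(t-k)\varsigma(u)|\le\bar d_k+O(0.4^W). \tag{17}$$

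For $W\ge3$, the continuous map $d_k\mapsto\bar d_k+W^{-2}$ sends the simplex $\sum_kd_k\le4.5$ into itself. We take $d$ to be a fixed point.

We now transfer (17) to the network. Let $\nu_u$ be the empirical distribution of the words $(\sigma_i(u),\sigma_i(t),\dots,\sigma_i(t-W+1))$, with the spins extended to negative times by the stationary free dynamics. By (13), $\nu_u$ obeys the linear master equation of the single spin, with $b_k(u)=g\lambda^kq(t-k,u)$ for $k<t$ and $b_k=0$ otherwise, up to two additive errors. One is a drift of size $O(\lambda^W/\epsilon)+o(1)$. The other is a martingale with jumps $O(1/N)$ occurring at total rate at most $N$.

For any fixed $\delta>0$, this martingale moves by more than $\delta$ in a unit interval with probability exponentially small in $N$. If $c$ is small, then with probability tending to one it does so in none of the first $e^{cN}$ intervals.

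For each such realization, regard the $b_k$ as given functions and solve the master equation from time $t-W^2$ by variation of constants. Its propagator is a stochastic matrix, so it does not amplify the errors. Integration by parts bounds the martingale contribution by $O(W^2\delta)$. If (15) has held before time $u$, the $b_k$ are admissible in (17), and

$$|q(t-k,u)|\le\bar d_k+O(0.4^W+W^2\lambda^W/\epsilon+W^2\delta)+o(1).$$

Choosing first $W$ large and then $\delta$ small makes the right side less than $\bar d_k+W^{-2}=d_k$. There is thus no first time at which (15) fails.

For the upper bound, no clock rings during $\lceil2/\epsilon\rceil$ consecutive steps with probability $e^{-N\lceil2/\epsilon\rceil}$. From any state, this event gives $-E\ge1-2e^{-2}>1/2$. Repeating the trial gives $\tau\le e^{KN}$ with probability tending to one, and completes the proof of Result 4.

In summary, slow Hebbian adaptation leaves a frustrated network with two possible fates. Either its correlations are imprinted on the links and it relaxes quickly, or the links fade to zero and relaxation must wait for a fluctuation of probability $e^{-\Theta(T/\epsilon)}$. The absence of any third stable state is what empties the interval between the two peaks.

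Some questions remain open. Our proof of bimodality requires $\epsilon$ to be small in a way that depends on $N$, and we have not evaluated $T_0$, so it does not certify the particular parameters simulated in Ref. [6]. We expect the constant $4$ in Result 3 to be reducible to $1$. This would require high-temperature covariance bounds, such as those of Ref. [20], that survive the Hebbian perturbation. We have also not derived the finite-size exponent measured in Ref. [6]. Finally, it would be interesting to know whether Result 1 extends to sparse networks, where separately balanced regions might produce further peaks.

---

[1] F. Heider, J. Psychol. **21**, 107 (1946).

[2] D. Cartwright and F. Harary, Psychol. Rev. **63**, 277 (1956).

[3] G. Vaccario, P. J. Górski, G. Andres, M. S. Mariani and J. A. Hołyst, arXiv:2611.21963.

[4] T. Antal, P. L. Krapivsky and S. Redner, Phys. Rev. E **72**, 036121 (2005); S. A. Marvel, S. H. Strogatz and J. M. Kleinberg, Phys. Rev. Lett. **103**, 198701 (2009).

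[5] S. A. Marvel, J. Kleinberg, R. D. Kleinberg and S. H. Strogatz, Proc. Natl. Acad. Sci. USA **108**, 1771 (2011); K. Chatterjee *et al.*, Phys. Rev. E **106**, 034321 (2022).

[6] R. Singh, S. Dasgupta and S. Sinha, EPL **105**, 10003 (2014); arXiv:1307.8018.

[7] A. Pathak and S. Sinha, arXiv:1509.06453.

[8] R. W. Penney, A. C. C. Coolen and D. Sherrington, J. Phys. A **26**, 3681 (1993).

[9] D. G. Clark and L. F. Abbott, Phys. Rev. X **14**, 021001 (2024); Y. Hara and Y. Kabashima, arXiv:2605.22254.

[10] *Physics of interacting agents: fluctuation and phase transition*, arXiv:2612.45807.

[11] R. Bauerschmidt and T. Bodineau, J. Funct. Anal. **276**, 2582 (2019).

[12] A. Benveniste, M. Métivier and P. Priouret, *Adaptive Algorithms and Stochastic Approximations* (Springer, Berlin, 1990).

[13] R. Pemantle, Ann. Probab. **18**, 698 (1990).

[14] M. Rudelson and R. Vershynin, Electron. Commun. Probab. **18**, no. 82 (2013).

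[15] M. Cassandro, A. Galves, E. Olivieri and M. E. Vares, J. Stat. Phys. **35**, 603 (1984).

[16] M. Talagrand, Ann. Math. **163**, 221 (2006); D. Panchenko, Electron. Commun. Probab. **13**, 241 (2008); F. L. Toninelli, Europhys. Lett. **60**, 764 (2002); P. Carmona and Y. Hu, Ann. Inst. H. Poincaré Probab. Stat. **42**, 215 (2006).

[17] R. Eldan, F. Koehler and O. Zeitouni, Probab. Theory Relat. Fields **182**, 1035 (2022), Theorem 1.

[18] Z. Füredi and J. Komlós, Combinatorica **1**, 233 (1981).

[19] H. Föllmer, J. Funct. Anal. **46**, 387 (1982).

[20] H. Du, B. Huang, S. Mohanty and A. Rajaraman, arXiv:2610.17717.
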